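\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{Rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\nb}{\nabla}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\Div}{div}

\begin{document}
\title[Bernstein type results for graphical self-shrinkers]{Bernstein type results for graphical self-shrinkers and a non-flat entire example}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhou proved that a map $f:\R^2\to\R^2$ whose graph is a self-shrinker is linear if its Jacobian satisfies $J_f>-1$ or $J_f<1$. We weaken this hypothesis in two independent ways. It suffices that $Df$ avoid one of a family of codimension two sets of matrices, with no bound on $J_f$. It also suffices that $J_f\ge-3/2$ or $J_f\le 3/2$. For surfaces of any codimension we prove linearity when $\sup|J_f|<1+\sqrt2$, and when $f$ has a rotational symmetry, for instance when $f$ is even or odd. Finally we construct a non-flat entire graphical self-shrinker over $\R^4$ with bounded gradient, so the unconditional Bernstein theorem fails in higher codimension.
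\end{abstract}
\maketitle

\section{Introduction}
Let $\Sigma^n$ be a submanifold of $\R^{n+m}$ with position vector $\vec F$ and mean curvature vector $\vec H$. It is called a \emph{self-shrinker} when
\begin{equation}\label{eq:shrinker}
\vec H+\tfrac12\vec F^{\bot}=0 .
\end{equation}
In that case $\sqrt{-t}\,\Sigma$ moves by mean curvature, and such flows model type I singularities \cite{Hui90}. For the graph of $f:\R^n\to\R^m$, with induced metric $g_{ij}$, the equation reads
\begin{equation}\label{eq:graph}
g^{ij}\partial_i\partial_jf=\tfrac12(x\cdot Df-f).
\end{equation}
Linear maps are solutions. The Bernstein problem asks whether there are other entire solutions.

\subsection{Motivation}
For $m=1$ there are none, by Ecker--Huisken \cite{EH89} and Wang \cite{WL11}. For $m\ge2$ an entire solution is known to be linear in the following cases, where the $\lambda_i$ are the singular values of $Df$:
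\begin{enumerate}
\item the graph is Lagrangian (Chau--Chen--Yuan \cite{CCY});
\item $\lambda_i\lambda_j\le1$ for $i\ne j$, or the normal bundle is flat (Ding--Wang \cite{DW10});
\item $\sqrt{\det g}<3$ (Ding--Xin--Yang \cite{DXY});
\item $n=m=2$, and $J_f>-1$ everywhere or $J_f<1$ everywhere (Zhou \cite{Zhou});
\item $n=m=2$, and one of the two $S^2$-valued components of the Gauss map omits a closed half of a great circle (Qiu--Sun \cite{QS}).
\end{enumerate}
Condition (4) says that the graph is symplectic for one of the forms $dx_1\wedge dx_2\pm dx_3\wedge dx_4$; compare Arezzo--Sun \cite{AS}. Result (5) contains (4). It holds for all proper self-shrinking surfaces in $\R^4$, and the cylinder shows that it is optimal in that class.

For graphs one can go further, for two reasons. A graph is simply connected. Also, the graph condition ties the two components of the Gauss map together, and their derivatives are coupled through $\vec H$.

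\subsection{Statement of the main results}
For $f=(f_1,f_2):\R^2\to\R^2$ let $J_f=\det Df$ and
\[
G_\pm=\big(1\pm J_f,\ \ \partial_1f_1\mp\partial_2f_2,\ \ \partial_2f_1\pm\partial_1f_2\big).
\]
One has $|G_\pm|^2=\det g$, and $G_\pm/|G_\pm|$ are the two components of the Gauss map.

\begin{theorem}\label{main}
Let $f:\R^2\to\R^2$ be a smooth map whose graph is a self-shrinker. Then $f$ is linear if one of the following holds:
\begin{enumerate}
\item the image of $G_+$, or the image of $G_-$, misses some line through the origin of $\R^3$;
\item $J_f\ge-3/2$ everywhere, or $J_f\le3/2$ everywhere.
\end{enumerate}
\end{theorem}

\begin{Rem}
Each part contains Zhou's theorem. Zhou requires $G_\pm$ to miss a plane, Qiu and Sun require it to miss a closed half-plane, and part (1) asks only for the boundary line of that half-plane. For example, it is enough that $J_f\neq1$ at those points where $\Div f=0$. It is also enough that the Cauchy--Riemann equations hold at no point. Neither assumption restricts the range of $J_f$. The hypothesis of part (2) allows both components of the Gauss map to cover a neighborhood of a closed hemisphere, so part (2) follows neither from \cite{QS} nor from part (1).
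\end{Rem}

For $f:\R^2\to\R^m$ with $m\ge3$ we put $J_f=|\partial_1f\wedge\partial_2f|$. Thus $|J_f|$ is always the product of the two singular values.

\begin{theorem}\label{main2}
Let $f:\R^2\to\R^m$, $m\ge2$, be a smooth map whose graph is a self-shrinker. Then $f$ is linear if one of the following holds:
\begin{enumerate}
\item $\sup|J_f|<1+\sqrt2$;
\item $f\circ S=T\circ f$ for some $S\in SO(2)\setminus\{I\}$ and some $T\in O(m)$.
\end{enumerate}
\end{theorem}

For surfaces, part (1) raises the constant $1$ of \cite{DW10}. It also contains the two-dimensional case of the slope theorem of \cite{DXY}, because $\sqrt{\det g}\ge1+|J_f|$. Part (2) covers all even maps and all odd maps, with no assumption on $Df$.

In higher dimensions some hypothesis is necessary.

\begin{theorem}\label{main3}
There is a smooth, even, nonlinear map $f:\R^4\to\R^5$ with $\sup|Df|<\infty$ whose graph is a self-shrinker.
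\end{theorem}

Adding trivial variables and components gives examples for all $n\ge4$ and $m\ge5$. The maps $\sqrt{-t}\,f(x/\sqrt{-t})$ form a graphical mean curvature flow which becomes singular at $t=0$ while its gradient stays bounded. To our knowledge these are the first non-flat entire graphical self-shrinkers in Euclidean space.

\begin{Rem}
We do not decide whether the hypotheses of Theorems \ref{main} and \ref{main2} can be dropped altogether, and we do not claim that $3/2$ and $1+\sqrt2$ are optimal.
\end{Rem}

\subsection{Plan of the paper}
In \S2 we derive coupled equations for two angle functions from Zhou's structure equation, and we record two consequences of volume growth. In \S3 we build barriers from these angles and prove Theorem \ref{main}. Theorem \ref{main2} is proved in \S4, and the example is constructed in \S5.

\section{Parallel forms}
In \S\S2--4, $\Sigma$ is the graph of a smooth solution $f:\R^2\to\R^m$ of \eqref{eq:graph}, oriented by $\eta_1=dx_1\wedge dx_2$. The map $f$ is real analytic \cite{Mor}. We write
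\[
\mu=e^{-|\vec F|^2/4},\qquad \cL u=\Delta u-\tfrac12\la\vec F,\nb u\ra=\mu^{-1}\Div(\mu\nb u),
\]
so that \eqref{eq:shrinker} becomes $\cL\vec F=-\frac12\vec F$. If $\vec H\equiv0$, then $f=x\cdot Df$, and a smooth map with this property is linear. We shall use three of the results quoted above.

\begin{theorem}[\cite{WL11,DW10,Zhou}]\label{known}
The map $f$ is linear if $m=1$, or if $|J_f|\le1$ everywhere, or if $m=2$ and one of the inequalities $J_f>-1$, $J_f<1$ holds everywhere.
\end{theorem}

\subsection{Structure equations}
Let $e_1,e_2$ be an oriented orthonormal tangent frame, $\{e_\alpha\}$ an orthonormal normal frame, and $h^\alpha_{ij}$ the components of the second fundamental form $A$. For a parallel $2$-form $\Omega$ put $*\Omega=\Omega(e_1,e_2)$. By \cite[\S2]{Zhou}, with summation over repeated indices,
\begin{equation}\label{eq:structure}
\begin{split}
\nb_k(*\Omega)&=h^\alpha_{1k}\Omega(e_\alpha,e_2)+h^\alpha_{2k}\Omega(e_1,e_\alpha),\\
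\cL(*\Omega)&=-|A|^2\,{*\Omega}+2h^\alpha_{1k}h^\beta_{2k}\Omega(e_\alpha,e_\beta).
\end{split}
\end{equation}

Let $m\geq 2$. At a given point choose orthonormal bases $a_1,a_2$ of $\R^2$ and $a_3,\dots,a_{m+2}$ of $\R^m$ with
\[
df(a_i)=\lambda_ia_{2+i},\qquad\lambda_1\ge|\lambda_2|,\qquad\lambda_1\lambda_2=J_f .
\]
The first basis is taken positively oriented, and so is the second when $m=2$. Write $\lambda_i=\tan\theta_i$ with $|\theta_i|<\pi/2$, and use the frame
\[
e_i=\cos\theta_i\,a_i+\sin\theta_i\,a_{2+i},\qquad e_{2+i}=\cos\theta_i\,a_{2+i}-\sin\theta_i\,a_i\qquad(i=1,2),
\]
with $e_\gamma=a_\gamma$ for $\gamma\ge5$.

\begin{Def}
The two \emph{angle functions} of $\Sigma$ are
\[
s=\tfrac\pi2-\theta_1+\theta_2,\qquad t=\tfrac\pi2-\theta_1-\theta_2 .
\]
\end{Def}
They take values in $(-\frac\pi2,\frac\pi2]$ and satisfy $s+t>0$. Their sines are
\begin{equation}\label{eq:pq}
p:=\sin s=(1+J_f)\,{*\eta_1},\qquad q:=\sin t=(1-J_f)\,{*\eta_1}.
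\end{equation}
If $m\ge3$, then $s>0$ and $s\ge t$. Define tangent vectors $P,Q,X,Y$ by
\begin{align*}
P_k&=h^3_{1k}-h^4_{2k},& X_k&=h^4_{1k}+h^3_{2k},\\
Q_k&=h^3_{1k}+h^4_{2k},& Y_k&=h^4_{1k}-h^3_{2k}.
\end{align*}
Put $E_i=\sum_{\gamma\ge5}\sum_k(h^\gamma_{ik})^2$ and $Z_i=E_i\cot\theta_i\ge0$, with $Z_i=0$ if $m=2$.

\begin{lem}\label{lm:angles}
At every point if $m=2$, and wherever $\lambda_2>0$ if $m\ge3$, we have $\nb p=-P\cos s$, $\nb q=-Q\cos t$ and
\begin{gather}
\begin{split}\label{eq:Lp}
\cL p&=-(|P|^2+|X|^2)\,p-(Z_1-Z_2)\cos s,\\
\cL q&=-(|Q|^2+|Y|^2)\,q-(Z_1+Z_2)\cos t,
\end{split}\\
\big||X|-|Y|\big|\le|P|+|Q|.\label{eq:couple}
\end{gather}
At such points with $s<\pi/2$, respectively $t<\pi/2$,
\begin{equation}\label{eq:Ls}
\begin{aligned}
\nb s&=-P,\qquad&\cL s&=-|X|^2\tan s-Z_1+Z_2,\\
\nb t&=-Q,&\cL t&=-|Y|^2\tan t-Z_1-Z_2.
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
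Freeze the bases at the point, and let $\Omega_{\alpha\beta}=a_\alpha^*\wedge a_\beta^*$ and $\Omega_\pm=\eta_1\pm\Omega_{34}$. At the point, $*\Omega_+=\Omega_+(e_3,e_4)=p$ and $*\Omega_-=-\Omega_-(e_3,e_4)=q$. Hence \eqref{eq:structure} gives
\begin{align*}
\nb(*\Omega_+)&=-P\cos s,&\cL(*\Omega_+)&=-(|P|^2+|X|^2+E_1+E_2)\,p,\\
\nb(*\Omega_-)&=-Q\cos t,&\cL(*\Omega_-)&=-(|Q|^2+|Y|^2+E_1+E_2)\,q.
\end{align*}
For $m=2$ these are the stated formulas for $p$ and $q$. For $m\ge3$,
\[
J_f\,{*\eta_1}=\Big(\sum_{3\le\alpha<\beta}(*\Omega_{\alpha\beta})^2\Big)^{1/2}.
\]
At the point only $*\Omega_{34}=\sin\theta_1\sin\theta_2$ is nonzero. For $\gamma\ge5$ we have $\nb_k(*\Omega_{3\gamma})=h^\gamma_{2k}\sin\theta_1$ and $\nb_k(*\Omega_{4\gamma})=-h^\gamma_{1k}\sin\theta_2$, and the terms with both indices at least $5$ have zero gradient. So $J_f\,{*\eta_1}$ has the same gradient as $*\Omega_{34}$ there, and
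\[
\cL(J_f\,{*\eta_1})=\cL(*\Omega_{34})+\frac{\sin\theta_2}{\sin\theta_1}E_1+\frac{\sin\theta_1}{\sin\theta_2}E_2 .
\]
Now \eqref{eq:Lp} follows from the identities
\begin{align*}
p-\tfrac{\sin\theta_2}{\sin\theta_1}&=\cos s\cot\theta_1,& p-\tfrac{\sin\theta_1}{\sin\theta_2}&=-\cos s\cot\theta_2,\\
q+\tfrac{\sin\theta_2}{\sin\theta_1}&=\cos t\cot\theta_1,& q+\tfrac{\sin\theta_1}{\sin\theta_2}&=\cos t\cot\theta_2 .
\end{align*}
The chain rule gives \eqref{eq:Ls}. Finally, the symmetry of $A$ yields $X_1-Y_1=Q_2+P_2$ and $X_2+Y_2=Q_1-P_1$, so \eqref{eq:couple} is the triangle inequality.
\end{proof}

For $m=2$ the equations \eqref{eq:Lp} are Zhou's. Inequality \eqref{eq:couple} reflects the formula of Leung and Wan \cite{LW}, which expresses one complex derivative of each component of the Gauss map through $\vec H$.

The angles need not be smooth. Call a function \emph{semiconcave} if, locally in the coordinates $x$, it is a concave function plus a smooth one. This class is preserved by sums and by composition with nondecreasing $C^{1,1}$ functions, and it contains the negative of any norm of a smooth vector valued function. Hence
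\[
s+t=\pi-2\arctan\|Df\|_{\mathrm{op}}
\]
is semiconcave. If $m=2$, then $s$ and $t$ are semiconcave separately. Indeed, $s$ is smooth where $s<\pi/2$, and $\cos s$ is the norm of the last two components of $G_+/|G_+|$. The same holds for $t$ and $G_-$.

\subsection{Volume growth and its consequences}
Let $\Sigma_R=\Sigma\cap\{|\vec F|\le R\}$. Since $\Sigma$ is a proper self-shrinker, we have by \cite{CZ13,DX13}
\begin{equation}\label{eq:area}
\operatorname{Area}(\Sigma_R)\le CR^2\qquad(R\ge1).
\end{equation}
Let $\zeta=\zeta_R$ be the function of $|\vec F|$ which equals $1$ on $[0,R]$, vanishes on $[R+1,\infty)$, and is linear in between. The next lemma is a nonsmooth variant of the cutoff argument of \cite{WL11,Zhou}.

\begin{lem}\label{lm:liouville}
Let $\Phi$ be bounded and semiconcave, and let $c\in\R$ and $C>0$. If $\cL\Phi\le C|\nb\Phi|^2$ almost everywhere on $\{\Phi<c\}$, then $\min(\Phi,c)$ is constant.
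\end{lem}
\begin{proof}
The function $u=(e^{-C\Phi}-e^{-Cc})_+^3$ is bounded and nonnegative, and $\cL u\ge0$ almost everywhere. Since $-u$ is semiconcave, the singular part of the Hessian of $u$ is nonnegative, so $\cL u\ge0$ weakly. Testing with $\zeta^2u\mu$ gives
\[
\int\zeta^2|\nb u|^2\mu\le4\int u^2|\nb\zeta|^2\mu .
\]
By \eqref{eq:area} the right side tends to $0$ as $R\to\infty$.
\end{proof}

\begin{lem}\label{lm:generic}
Suppose that $f$ is not linear, and that $m=2$ or $J_f$ is bounded. Then the open set $\Sigma^*=\{\lambda_1>|\lambda_2|>0,\ |J_f|\ne1\}$ has full measure.
\end{lem}
\begin{proof}
Otherwise one of the analytic functions $J_f^2$, $J_f^2-1$, $(\lambda_1^2-\lambda_2^2)^2$ vanishes identically. Theorem \ref{known} excludes the first two, so suppose $\lambda_1\equiv|\lambda_2|$. If $m=2$, then $(1-p)(1-q)\equiv0$. Thus $p\equiv1$ or $q\equiv1$, which Theorem \ref{known} also excludes.

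If $m\ge3$, then $s\equiv\pi/2$, and $t$ is semiconcave and bounded away from $-\pi/2$. On $\{t<0\}$, Lemma \ref{lm:angles} gives $P=X=0$, then $|Y|\le|Q|$, and then
\[
\cL t\le|\nb t|^2\tan|t|-Z_1-Z_2 .
\]
By Lemma \ref{lm:liouville}, either $t\ge0$ everywhere or $t$ is a negative constant. In the first case $J_f\le1$. In the second, $Q,Y,Z_1,Z_2$ vanish as well, so $A=0$. In both cases $f$ is linear.
\end{proof}

The following estimate is a case of Ilmanen's local Gauss--Bonnet inequality \cite{Ilm}. We include the argument.

\begin{lem}\label{lm:GB}
We have $\int_{\Sigma_R}|A|^2\le CR^4$ for $R\ge1$.
\end{lem}
\begin{proof}
Put $d=|\vec F|$ and let $r\ge1$ be a regular value of $d$. Then $\Sigma_r$ is a compact planar surface, so $-\chi(\Sigma_r)$ is at most the number of its boundary curves. Let $\vec k$ be their curvature vector in $\R^{m+2}$. Each of them has $\int|\vec k|\ge2\pi$ by Fenchel's theorem. Hence the Gauss--Bonnet formula gives $-\int_{\Sigma_r}K\le2\int_{\partial\Sigma_r}|\vec k|$, where $K$ is the Gauss curvature.

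Along $\partial\Sigma_r$ we have $\la\vec F,\vec k\ra=-1$, $|\vec k^\bot|\le|A|$ and $|\vec F^\top|=r|\nb d|$. Therefore $|\vec k|\le(1+2|A|)/|\nb d|$. Since $|A|^2=|\vec H|^2-2K$,
\[
\int_{\Sigma_r}|A|^2\le\int_{\Sigma_r}|\vec H|^2+4\int_{\partial\Sigma_r}\frac{1+2|A|}{|\nb d|}.
\]
Integrate against $-(\zeta^2)'(r)\,dr$ and use the coarea formula to get
\[
\int\zeta^2|A|^2\le\int\zeta^2|\vec H|^2+8\int\zeta(1+2|A|).
\]
The lemma follows from $16\zeta|A|\le\frac12\zeta^2|A|^2+128$ on $\Sigma_{R+1}$, the bound $|\vec H|\le d/2$, and \eqref{eq:area}.
\end{proof}

\section{Graphical self-shrinkers in $\R^4$}
\subsection{Barriers}
The term $-|X|^2\tan s$ in \eqref{eq:Ls} has an unfavorable sign where $s<0$. At such points $t>|s|$, and \eqref{eq:couple} lets us compensate with the equation for $t$. In this subsection $m\ge2$ is arbitrary, for later use in \S4.

\begin{Def}
Let $\delta>0$, $-\pi/2<\sigma<0$ and $z\ge0$. A positive function $u$ is \emph{$\delta$-admissible at $(\sigma,z)$} if it is smooth near $\sigma$ and, at $\sigma$,
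\begin{equation}\label{eq:adm}
uz<1,\qquad -u'\ge(1+\delta)\frac{u(1+u)^2}{1-uz}\tan|\sigma| .
\end{equation}
\end{Def}
This property persists when $z$ is decreased.

\begin{pro}\label{pro:barrier}
Let $U,V$ be positive nonincreasing Lipschitz functions on $\R$ which are constant on $[0,\infty)$. If $m\ge3$, assume that $U=V$ and that $J_f$ is bounded. Put
\[
\Phi=\int_0^sU+\int_0^tV .
\]
Suppose that for some $c\in\R$ and $\delta>0$ the following hold at each point of $\Sigma^*\cap\{\Phi<c\}$:
\begin{itemize}
\item[(a)] if $s<0$, then $U/V(0)$ is $\delta$-admissible at $(s,\tan|s|/\tan t)$;
\item[(b)] if $t<0$, then $V/U(0)$ is $\delta$-admissible at $(t,\tan|t|/\tan s)$.
\end{itemize}
If $f$ is not linear, then $\Phi\ge c$ on $\Sigma$.
\end{pro}

\begin{proof}
The function $\Phi$ is bounded and semiconcave. For $m\ge3$ this follows by writing $\Phi=V(0)(s+t)+\int_0^t(V-V(0))$. The last term is locally $C^{1,1}$, because $t$ is smooth near $\{t\le0\}$.

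On $\Sigma^*\cap\{\Phi<c\}$, \eqref{eq:Ls} gives
\begin{align*}
\cL\Phi={}&U'|\nb s|^2+V'|\nb t|^2-U|X|^2\tan s-V|Y|^2\tan t\\
&-(U+V)Z_1-(V-U)Z_2,
\end{align*}
where $U$ is evaluated at $s$ and $V$ at $t$. The second line is nonpositive, since $t\le s$ when $m\ge3$. Thus $\cL\Phi\le0$ where $s,t>0$.

Consider a point with $s<0$. After dividing $\Phi$ by $V(0)$ we may assume $V(0)=1$. Put $a=U\tan|s|$ and $b=\tan t$. By (a) we have $0<a<b$, and $W=ab/(b-a)$ satisfies
\[
(1+\delta)(1+U)^2W\le-U' .
\]
In particular $W$ is at most the Lipschitz constant of $U$. Next,
\[
a|X|^2-b|Y|^2=W(|X|-|Y|)^2-\frac{(a|X|-b|Y|)^2}{b-a}.
\]
Since $\nb t=\nb\Phi-U\nb s$, inequality \eqref{eq:couple} gives $\big||X|-|Y|\big|\le(1+U)|\nb s|+|\nb\Phi|$. By Young's inequality,
\begin{equation}\label{eq:key}
\cL\Phi\le-\tfrac\delta2W|\nb s|^2+\big(1+\tfrac2\delta\big)W|\nb\Phi|^2 .
\end{equation}
Where $t<0$, the same argument applies with $s$ and $t$ interchanged. By Lemmas \ref{lm:generic} and \ref{lm:liouville}, $\min(\Phi,c)$ is constant.

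It remains to exclude that $\Phi$ is a constant less than $c$. In that case \eqref{eq:key} and its counterpart show that $\min(s,0)$ and $\min(t,0)$ are constant. If both vanish, then $|J_f|\le1$ and $f$ is linear. Otherwise one of $s,t$ is constant, and so is the other because $\Phi$ is. On $\Sigma^*$ we then have $P=Q=0$, $|X|=|Y|$ and
\[
0=\cL(s+t)=-(\tan s+\tan t)|X|^2-2Z_1 .
\]
As $s+t>0$, this gives $X=Y=0$ and $Z_1=0$, and then $Z_2=0$ by \eqref{eq:Ls}. So $A=0$, and again $f$ is linear.
\end{proof}

We now exhibit admissible functions. For $\kappa,\nu\in(0,1)$ and $-\arcsin\kappa<\sigma\le0$ set
\begin{equation}\label{eq:u}
z_\kappa(\sigma)=\frac{\sqrt{\kappa^2-\sin^2\sigma}}{\cos\sigma},\qquad
u_{\kappa,\nu}(\sigma)=\frac1{1+\nu}\Big(\frac1{z_\kappa(\sigma)}-\nu\Big).
\end{equation}

\begin{lem}\label{lm:u}
Suppose that
\begin{equation}\label{eq:nu}
\nu+\nu^2(1-\kappa)>1 .
\end{equation}
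Then there is $\delta>0$ such that $u_{\kappa,\nu}$ is $\delta$-admissible at $(\sigma,\tan|\sigma|/\tan\tau)$ whenever $-\frac\pi2<\sigma<0<\tau<\frac\pi2$ and $\sin|\sigma|\le\kappa\sin\tau$.
\end{lem}
\begin{proof}
Write $z=z_\kappa(\sigma)$ and $u=u_{\kappa,\nu}$. The hypothesis on $(\sigma,\tau)$ gives $\tan|\sigma|/\tan\tau\le z$. From $1-z^2=(1-\kappa^2)/\cos^2\sigma$ we get $z\le\kappa$ and $zz'=(1-z^2)\tan|\sigma|$. Hence
\[
-u'=\frac{(1-z^2)\tan|\sigma|}{(1+\nu)z^3},\qquad 1+u=\frac{1+z}{(1+\nu)z},\qquad 1-uz=\frac{\nu(1+z)}{1+\nu}>0 .
\]
It follows that
\[
\frac{-u'\,(1-uz)}{u(1+u)^2\tan|\sigma|}=\frac{\nu(1+\nu)(1-z)}{1-\nu z}\ge\frac{\nu(1+\nu)(1-\kappa)}{1-\nu\kappa}.
\]
The last number exceeds $1$ exactly when \eqref{eq:nu} holds.
\end{proof}

We shall only need $u_{\kappa,\nu}$ on an interval $[-\arcsin\kappa_0,0]$ with $\kappa_0<\kappa$. We extend it from there to $\R$ by constants, which makes it positive, nonincreasing and Lipschitz.

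When $J_f$ is bounded on one side only, we also need \eqref{eq:adm} with $z=1$. This leads to the function
\[
h(\epsilon)=\log\frac\epsilon{1+\epsilon}+\frac2{1+\epsilon},\qquad h'(\epsilon)=\frac{1-\epsilon}{\epsilon(1+\epsilon)^2},
\]
which is increasing and concave on $(0,1]$.

\begin{lem}\label{lm:V}
Let $0<\epsilon_0\le0.382$. For every small $\delta>0$ there are $\tau_1\in(0,\frac\pi2)$ and a nonincreasing Lipschitz function $V:\R\to(0,1)$ with the following properties: $V=\epsilon_0$ on $[0,\infty)$, $V$ is $\delta$-admissible at $(\sigma,1)$ for $-\tau_1<\sigma<0$, and
\[
\int_{-\tau_1}^0(1-V)>0.27 .
\]
\end{lem}
\begin{proof}
Define $V$ on $[-\tau_1,0]$ by $h(V(\sigma))=h(\epsilon_0)-(1+\delta)\log\cos\sigma$, where $\tau_1$ is determined by $V(-\tau_1)=1-\delta$. Extend $V$ by constants. Then \eqref{eq:adm} holds for $z=1$, with equality in the second condition. By Fubini's theorem and $\epsilon_0\le0.382$,
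\[
\int_{-\tau_1}^0(1-V)\ge\int_{0.382}^{1-\delta}\arccos\exp\Big(\frac{h(0.382)-h(\epsilon)}{1+\delta}\Big)\,d\epsilon .
\]
As $\delta\to0$ the right side tends to $\int_{0.382}^1\tau(\epsilon)\,d\epsilon$, where $\tau(\epsilon)=\arccos e^{h(0.382)-h(\epsilon)}$. The function $\tau$ is concave, because $h$ is concave and $y\mapsto\arccos e^{-y}$ is increasing and concave. So its integral is at least any trapezoidal sum. Direct evaluation gives the lower bounds
\[
\begin{array}{c|cccccc}
\epsilon&0.382&0.4&0.5&0.6&0.8&1\\\hline
h(\epsilon)-h(0.382)\ge&0&0.0144&0.0734&0.1078&0.1388&0.1455\\
\tau(\epsilon)\ge&0&0.169&0.378&0.455&0.514&0.526
\end{array}
\]
The trapezoidal sum of the last row exceeds $0.271$.
\end{proof}

\subsection{The proof of Theorem \ref{main}}
Replacing $f_2$ by $-f_2$ interchanges $G_+$ and $G_-$ and changes the sign of $J_f$. It therefore suffices to treat $G_+$ in (1) and $J_f\ge-3/2$ in (2).

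\subsubsection*{Assuming condition (1)}
We lift the longitude of the Gauss map to a real function, as one does with the Lagrangian angle in the zero-Maslov case \cite{Nev}. In \cite{QS} the longitude is bounded by hypothesis. Here it may be unbounded, and Lemma \ref{lm:GB} makes up for this.

The components of the unit vector $N=({*\eta_1})\,G_+$ are the functions $*\Omega$ for the self-dual forms
\[
dx_1\wedge dx_2+dx_3\wedge dx_4,\quad -dx_1\wedge dx_4-dx_2\wedge dx_3,\quad dx_1\wedge dx_3-dx_2\wedge dx_4 .
\]
A self-dual form satisfies $\Omega(e_3,e_4)=*\Omega$. So \eqref{eq:structure} and $|N|=1$ give
\[
\cL N=-|\nb N|^2N,\qquad|\nb N|^2=|P|^2+|X|^2\le2|A|^2 .
\]
Rotate $\R^3$ so that the omitted line is the third axis. Since $\Sigma$ is simply connected, $N_1+iN_2=ae^{i\phi}$ with smooth real functions $\phi$ and $0<a\le1$. The equation for $N$ implies $\Div(\mu a^2\nb\phi)=0$. Test this with $\zeta\arctan\phi$ and use $a^2|\nb\phi|\le|\nb N|$:
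\[
\int\zeta\,\frac{a^2|\nb\phi|^2}{1+\phi^2}\,\mu\le\frac{\pi}{\sqrt2}\,e^{-R^2/4}\int_{\Sigma_{R+1}}|A| .
\]
By Lemma \ref{lm:GB} and \eqref{eq:area}, the right side tends to $0$ as $R\to\infty$. Hence $\phi$ is constant, and so $\cL a=-|\nb N|^2a\le0$. By Lemma \ref{lm:liouville}, $a$ is a positive constant, and therefore $P=X=0$. Since $\vec H=(P_1+X_2)e_3+(X_1-P_2)e_4$, we get $\vec H\equiv0$. Thus $f$ is linear.

\subsubsection*{Assuming condition (2)}
Suppose that $f$ is not linear. If $p\ge0$ everywhere, then $p$ is constant by \eqref{eq:Lp} and Lemma \ref{lm:liouville}. Then $J_f>-1$ everywhere or $J_f\equiv-1$, contrary to Theorem \ref{known}. So $\{p<0\}$ is not empty, and by \eqref{eq:pq}
\[
\kappa_0:=\sup_{\{p<0\}}\frac{-p}{q}=\sup_{\{J_f<-1\}}\frac{-1-J_f}{1-J_f}\in\Big(0,\frac15\Big].
\]
Fix $\nu=21/32$. For $\kappa>\kappa_0$ put
\[
\epsilon_0=\frac1{u_{\kappa,\nu}(0)}=\frac{(1+\nu)\kappa}{1-\nu\kappa},\qquad U=\epsilon_0\,u_{\kappa,\nu}.
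\]
At $\kappa=1/5$ the left side of \eqref{eq:nu} equals $1281/1280$, and $\epsilon_0=53/139<0.382$. So for $\kappa$ close to $\kappa_0$, \eqref{eq:nu} holds and $\epsilon_0<0.382$.

Take $V$ from Lemma \ref{lm:V}, with $\delta$ also small enough for Lemma \ref{lm:u}. We apply Proposition \ref{pro:barrier} with $c=0.27$. Note that $U(0)=1$ and $V(0)=\epsilon_0$. Hypothesis (a) holds by Lemma \ref{lm:u}. At a point with $t\le-\tau_1$ we have $s>|t|$, and hence
\[
\Phi=s-\int_t^0V>\int_t^0(1-V)>0.27 .
\]
Thus $t>-\tau_1$ on $\{\Phi<c\}$. Since $\tan|t|/\tan s<1$ where $t<0$, hypothesis (b) holds too. We conclude that
\begin{equation}\label{eq:lower}
\Phi\ge0.27\quad\text{on }\Sigma,\qquad\text{for all }\kappa>\kappa_0\text{ close to }\kappa_0 .
\end{equation}

By the definition of $\kappa_0$, the closure of the image of $(s,t)$ contains a point $(s_0,t_0)$ with $0\le t_0\le\pi/2$ and $\sin s_0=-\kappa_0\sin t_0$. Integrating \eqref{eq:u}, we find that the value of $\Phi$ at $(s_0,t_0)$ is
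\[
\epsilon_0\Big(t_0-\frac{\arcsin(\frac{\kappa_0}{\kappa}\sin t_0)-\nu|s_0|}{1+\nu}\Big).
\]
As $\kappa\downarrow\kappa_0$ this tends to
\[
\frac{\nu\kappa_0}{1-\nu\kappa_0}\,(t_0+|s_0|)\le\frac{21}{139}\Big(\frac\pi2+\arcsin\frac15\Big)<0.268,
\]
which contradicts \eqref{eq:lower}. \qed

\section{Graphical self-shrinking surfaces in arbitrary codimension}
\subsection{Adapted polar coordinates}
Write $x_1+ix_2=re^{i\vt}$, and let $o=(0,f(0))$. On $\Sigma\setminus\{o\}$ we have $0<r|\nb\vt|\le1$, and $\cL\vec F=-\frac12\vec F$ gives
\begin{equation}\label{eq:polar}
\cL r=r|\nb\vt|^2-\tfrac12r,\qquad\Div(\mu r^2\nb\vt)=0 .
\end{equation}
The form $r^2d\vt=x_1dx_2-x_2dx_1$ is smooth on all of $\Sigma$. Hence there is a smooth function $\psi$ with $\psi(o)=0$ and $d\psi=-\mu r^2\star d\vt$, where $\star$ is the Hodge operator of $\Sigma$. It satisfies
\begin{equation}\label{eq:psi}
\la\nb\psi,\nb\vt\ra=0,\quad|\nb\psi|=\mu r^2|\nb\vt|,\quad d\psi\wedge d\vt=\mu r^2|\nb\vt|^2\,d\mathrm{vol}.
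\end{equation}

\begin{lem}\label{lm:coords}
For some $\psi_\infty\in(0,\infty]$, the map $(\psi,\vt):\Sigma\setminus\{o\}\to(0,\psi_\infty)\times S^1$ is a diffeomorphism.
\end{lem}
\begin{proof}
By \eqref{eq:psi}, $\psi$ has positive derivative along each ray $\vt=\text{const}$. We must show that its limit at infinity is the same on all rays. By \eqref{eq:area} and the coarea formula, there are regular values $R_j\to\infty$ of $|\vec F|$ such that $\partial\Sigma_{R_j}$ has length at most $CR_j^2$. Some component $\gamma_j$ of $\partial\Sigma_{R_j}$ surrounds $o$, and so meets every ray. The curves $\gamma_j$ leave every compact set. Since $|\nb\psi|\le R_je^{-R_j^2/4}$ on $\gamma_j$, the oscillation of $\psi$ on $\gamma_j$ tends to $0$.
\end{proof}

\begin{lem}\label{lm:energy}
Let $e\in\R^m$ be orthogonal to $f(0)$, and put $u=\la f,e\ra$ and $v=u/r$. If $D$ is $\Sigma\setminus\{o\}$ or a component of $\{u\ne0\}$, then
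\begin{equation}\label{eq:energy}
\int_D\big(v_\vt^2+\mu^2r^4v_\psi^2\big)\,d\psi\,d\vt=\int_Dv^2\,d\psi\,d\vt<\infty .
\end{equation}
\end{lem}
\begin{proof}
From $\cL u=-u/2$ and \eqref{eq:polar} we get $\Div(\mu r^2\nb v)=-\mu r^2|\nb\vt|^2v$. Since $u(o)=0$, both $|v|$ and $r|\nb v|$ are at most $C(1+|\vec F|)$. Test the equation with the locally Lipschitz function $v1_D$, cut off by $\zeta$ at infinity and by a linear cutoff on $\{\varepsilon<r<2\varepsilon\}$. The error at infinity tends to $0$ by \eqref{eq:area}, and the error near $o$ is $O(\varepsilon^2)$. So
\[
\int_D\mu r^2|\nb v|^2=\int_D\mu r^2|\nb\vt|^2v^2<\infty .
\]
By \eqref{eq:psi} this is \eqref{eq:energy}.
\end{proof}

\subsection{The proof of Theorem \ref{main2}}
\subsubsection*{Assuming condition (1)}
After adding a zero component to $f$ we may assume $m\ge3$. Then $s>0$, and for some $\kappa_0\in(\frac13,\sqrt2-1)$,
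\[
-\frac{\sin t}{\sin s}=\frac{J_f-1}{J_f+1}\le\kappa_0 .
\]
Choose $\kappa\in(\kappa_0,\sqrt2-1)$ and put $\nu=(1-\kappa)/(2\kappa)\in(1/\sqrt2,1)$. Then $u_{\kappa,\nu}(0)=1$ and
\[
\nu+\nu^2(1-\kappa)-1=\frac{(1+\nu)(2\nu^2-1)}{1+2\nu}>0 .
\]
By Lemma \ref{lm:u}, the functions $U=V=u_{\kappa,\nu}$ satisfy the hypotheses of Proposition \ref{pro:barrier} for every $c$. Since $\Phi$ is bounded, $f$ must be linear.

\subsubsection*{Assuming condition (2)}
The map $(S,T)$ is an orientation preserving isometry of $\Sigma$. It fixes $o$ and preserves $\mu$, $r$ and $d\vt$, so it preserves $\psi$. Let $E\subset\R^m$ be the space of fixed vectors of $T$. It contains $f(0)$.

First let $e\perp E$. The $\vt$-average of $f/r$ over a level circle of $\psi$ is fixed by $T$. So $v$ has average zero on each such circle, and Wirtinger's inequality gives $\int v_\vt^2\,d\vt\ge\int v^2\,d\vt$. Now \eqref{eq:energy} with $D=\Sigma\setminus\{o\}$ forces $v_\psi=0$ and equality in Wirtinger's inequality. Thus $v$ is a fixed combination of $\cos\vt$ and $\sin\vt$, and $u$ is linear.

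Next let $e\in E$ with $e\perp f(0)$. We claim that $u\equiv0$. Since $u\circ S=u$, we have $Du(0)=0$, so $v\to0$ at $o$. Suppose $u\not\equiv0$. The leading term of its Taylor series at $o$ is harmonic for the metric $g(o)$, and hence takes both signs. So there are components $D_+$ of $\{u>0\}$ and $D_-$ of $\{u<0\}$, each containing an initial segment of a ray from $o$.

Suppose that $D_+$ met the level circles of $\psi$ only in arcs of $\vt$-length at most $\pi$. As $v$ vanishes at the ends of each arc, we would have $\int v_\vt^2\,d\vt\ge\int v^2\,d\vt$ on it. Then \eqref{eq:energy} would give $v_\psi=0$ on $D_+$. This is impossible, because $v$ is positive on the initial segment and tends to $0$ along it.

Hence $D_+$ contains an arc of a level circle of length greater than $\pi$. Such an arc meets every orbit of the group generated by $S$ on that circle. So $u>0$ on the whole circle, and the circle lies in $D_+$. In the same way $D_-$ contains a level circle. The domain containing the outer of these two circles is connected and accumulates at $o$, so it meets the inner circle. This contradiction proves the claim.

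We have shown that $\la f,e\ra$ is linear for every $e\perp f(0)$. If $f(0)=0$, we are done. Otherwise $\Sigma$ lies in a three-dimensional linear subspace, where it is an entire graph in the direction $(0,f(0))$. The case $m=1$ of Theorem \ref{known} then shows that $\Sigma$ is a plane through the origin. \qed

\section{A non-flat graphical self-shrinker over $\R^4$}
\subsection{The equivariant equation}
We use a cone of Lawson--Osserman type \cite{LO}. The ansatz below was used for minimal graphs by Ding--Yuan \cite{DY} and Xu--Yang--Zhang \cite{XYZ}, and for self-expanders by Lee \cite{Lee}. Our cone has type $(3,2,4)$ in \cite{XYZ}, where the associated minimal graph is shown to oscillate around it. We turn this oscillation into a self-shrinker by shooting. A similar mechanism produces shrinking solutions of the harmonic map flow \cite{Fan}.

Identify $\R^5$ with the traceless symmetric $3\times3$ matrices. Let $\Theta:S^3\to S^4$ be the Hopf map $S^3\to S^2$ followed by the Veronese map $y\mapsto\sqrt{3/2}\,(yy^T-\frac13I)$. Then $\Theta$ is constant along the Hopf circles, $d\Theta$ multiplies the lengths of horizontal vectors by $\sqrt{12}$, and $\Delta_{S^3}\Theta=-24\Theta$. Consider the even map
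\begin{equation}\label{eq:ansatz}
f(x)=\rho(r)\,\Theta(x/r),\qquad r=|x|,
\end{equation}
and put $\vp=\rho/r$. In an orthonormal frame consisting of the radial direction, the Hopf direction and two horizontal directions,
\begin{equation}\label{eq:metric}
g=\operatorname{diag}\big(1+\rho'^2,\ 1,\ 1+12\vp^2,\ 1+12\vp^2\big).
\end{equation}
We have $D^2f(\partial_r,\partial_r)=\rho''\Theta$, and $D^2f(\xi,\xi)=r^{-1}\rho'\Theta+r^{-2}\rho\,\nb^2\Theta(\xi,\xi)$ for unit vectors $\xi\perp x$. The Hessian $\nb^2\Theta$ vanishes in the Hopf direction, because the Hopf circles are geodesics. So \eqref{eq:graph} reduces to
\begin{equation}\label{eq:ode}
\frac{\rho''}{1+\rho'^2}+\frac{\rho'}r+\frac{2r\rho'-24\rho}{r^2+12\rho^2}=\frac12(r\rho'-\rho).
\end{equation}
Let a dot denote $r\,d/dr$, and let $\sigma=r^2$. Then $\rho'=\vp+\dot\vp$, and \eqref{eq:ode} becomes the autonomous system
\begin{equation}\label{eq:sys}
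\ddot\vp+\dot\vp=\big(1+(\vp+\dot\vp)^2\big)\Big[\Big(\frac\sigma2-b\Big)\dot\vp-c\,\vp\Big],\qquad\dot\sigma=2\sigma,
\end{equation}
where
\[
b=1+\frac2{1+12\vp^2},\qquad c=1-\frac{22}{1+12\vp^2}.
\]
For $\vp>0$ the coefficient $c$ has the sign of $\vp-\vp_0$, where $\vp_0=\sqrt7/2$.

The origin of $(\vp,\dot\vp,\sigma)$-space is an equilibrium with eigenvalues $3,-7,2$. Its local unstable manifold is tangent to the plane $\dot\vp=3\vp$ and contains the $\sigma$-axis. It is therefore a smooth graph of the form $\dot\vp=\vp\,(3+O(|\vp|+|\sigma|))$. Fix a small $\varepsilon>0$. For $\omega\in[0,\frac\pi2]$ let $\Gamma_\omega$ be the maximal solution of \eqref{eq:sys} through the point of this manifold with $(\vp,\sigma)=\varepsilon(\cos\omega,\sin\omega)$.

If $\omega<\frac\pi2$, then $\vp>0$ and $2<\dot\vp/\vp<4$ at this point and at all earlier times. If also $\omega>0$, then $\Gamma_\omega$ gives a solution of \eqref{eq:ode} with $\rho=O(r^3)$, $\rho'=O(r^2)$ and $\rho''=O(r)$ as $r\to0$. The map \eqref{eq:ansatz} is then a $C^2$ solution of \eqref{eq:graph} across $x=0$, and it is smooth by elliptic regularity.

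Define
\[
\mathcal S=\{\omega\in[0,\tfrac\pi2):\ \dot\vp\text{ vanishes somewhere on }\Gamma_\omega\}.
\]

\begin{lem}\label{lm:shoot}
The set $\mathcal S$ is open in $[0,\frac\pi2)$, contains $0$, and omits all $\omega$ close to $\frac\pi2$.
\end{lem}
\begin{proof}
At the first zero of $\dot\vp$ we have $\vp>0$. Also $\vp\ne\vp_0$ there, since otherwise $\vp\equiv\vp_0$ by uniqueness. Hence $\ddot\vp\ne0$, and the zero persists for nearby $\omega$.

On $\Gamma_0$ we have $\sigma\equiv0$. Suppose that $\dot\vp>0$ throughout. The right side of the first equation in \eqref{eq:sys} is negative if $\vp\ge\vp_0$ or $\dot\vp>21\vp_0$. So $\vp+\dot\vp$ decreases whenever it exceeds $22\vp_0$. The solution is therefore bounded and exists for all time, and $\ddot\vp$ is bounded. As $\vp$ is increasing, it follows that $\dot\vp\to0$ and $\vp\uparrow\vp_0$. By \eqref{eq:sys}, the function $w=\dot\vp/(\vp-\vp_0)$ satisfies
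\[
\dot w=-w^2-(4+o(1))\,w-\tfrac{21}4+o(1).
\]
Thus $\dot w\le-\frac1{10}(1+w^2)$ for large times, and $w$ blows up in finite time. This contradiction shows that $0\in\mathcal S$.

On $\Gamma_{\pi/2}$ we have $\vp\equiv0$. So for $\omega<\frac\pi2$ close to $\frac\pi2$, the solution exists with $\vp<\frac12$ until $\sigma=8$. The function $y=\dot\vp/\vp$ is initially greater than $2$. At a first time with $y=1$ we would have
\[
\dot y=(1+4\vp^2)\Big(\frac\sigma2-2+\frac{20}{1+12\vp^2}\Big)-2>0,
\]
because $\sigma\ge8$ or $0<\vp<\frac12$. This is impossible, so $y>1$ throughout and $\omega\notin\mathcal S$.
\end{proof}

\subsection{The proof of Theorem \ref{main3}}
Let $\omega_*=\sup\mathcal S$. By Lemma \ref{lm:shoot}, $0<\omega_*<\frac\pi2$ and $\omega_*\notin\mathcal S$. So $\Gamma_{\omega_*}$ gives a solution of \eqref{eq:ode} with $\vp>0$ and $\dot\vp>0$ on a maximal interval $(0,R)$. We show that $R=\infty$ and that $Df$ is bounded.

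Suppose that $R<\infty$. Since $\rho'>\vp$ and $\vp$ increases, the inverse function $r(\rho)$ exists on an interval $(0,\rho_1)$, and $r'=dr/d\rho$ is positive and bounded as $\rho\to\rho_1$. It satisfies
\begin{equation}\label{eq:inverse}
\frac{r''}{1+r'^2}=\Big(\frac\rho2-\frac{24\rho}{r^2+12\rho^2}\Big)r'+B,\qquad B=\frac1r-\frac r2+\frac{2r}{r^2+12\rho^2}.
\end{equation}

\subsubsection*{The case $\rho_1=\infty$}
If $R\le\sqrt2$, then $r''>0$ for $\rho\ge2$, which is impossible for a bounded increasing function. If $R>\sqrt2$, there is $\beta>0$ with $B\le-\beta$ for large $\rho$. Since $r'$ is integrable, $\rho r'<\beta$ at some arbitrarily large values of $\rho$. Whenever $\rho$ is large and $\rho r'\le\beta$, \eqref{eq:inverse} gives $r''\le-\beta/2$, and hence $(\rho r')'<0$. So these inequalities persist, and $r'$ becomes negative. This is a contradiction.

\subsubsection*{The case $\rho_1<\infty$}
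The solution of \eqref{eq:inverse} extends past $\rho_1$, and $r'(\rho_1)=0$ by the maximality of $R$. Thus $r''(\rho_1)\le0$. If $r''(\rho_1)=0$, then $r'''(\rho_1)=\partial_\rho B<0$. This would make $r'$ negative just before $\rho_1$, so $r''(\rho_1)<0$.

We can therefore choose $\rho_2<\rho_1<\rho_3$ such that $r-\rho r'>0$ on $[\rho_2,\rho_3]$ and $r'(\rho_3)<0$. For $\omega$ near $\omega_*$, we have $\dot\vp>0$ on $\Gamma_\omega$ until $\rho=\rho_2$, and the corresponding solution of \eqref{eq:inverse} satisfies the same two inequalities. Then
\[
\dot\vp=\frac{r-\rho r'}{rr'}
\]
stays positive up to the first zero of $r'$, where it blows up and $\Gamma_\omega$ ends. So a neighborhood of $\omega_*$ is disjoint from $\mathcal S$, which contradicts $\omega_*=\sup\mathcal S$.

Hence $R=\infty$, and \eqref{eq:ansatz} is a smooth entire solution of \eqref{eq:graph}. It is even and not zero, so it is not linear.

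\subsubsection*{The gradient bound}
For large $r$ we have $\sigma\ge12$ and $\sigma\vp^2\ge16$. Suppose that $y=\dot\vp/\vp\ge8/\sigma$ at such a point. Since $b\le3$ and $c\le1$, the bracket in \eqref{eq:sys} is at least $\sigma\dot\vp/8$. Hence $\ddot\vp\ge2(1+y)^2\dot\vp$, and
\[
\dot y\ge2(1+y)^2y-y^2\ge y^2 .
\]
So the inequality $y\ge8/\sigma$ persists, and $y$ blows up in finite time. This contradicts $R=\infty$. Therefore $0<\dot\vp/\vp<8/r^2$ for all large $r$. It follows that $\vp$ and $\rho'=\vp+\dot\vp$ are bounded, and by \eqref{eq:metric} so is $Df$. \qed

\end{document}
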